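# Cryo-EM is Easier with a Tilted Specimen and an Aperiodic Orientation Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** In cyclic multireference alignment, an aperiodic distribution of shifts lowers the sample complexity from $\omega(\sigma^6)$ to $\omega(\sigma^4)$, where $\sigma^2$ is the noise variance. We determine exactly which distributions give this gain for every compact Lie group, and for cryo-electron microscopy (cryo-EM) with a tilted specimen stage. The sample may be a mixture of structures with prescribed symmetries, unknown proportions and unknown orientation distributions. Under an explicit rank condition, and at all large bandwidths, two moments determine the structures if and only if the distributions are pairwise non-congruent and none has more than a two-fold symmetry beyond that of its structure. The inversion is Lipschitz stable, loses only a factor linear in the bandwidth in cryo-EM, and takes polynomial time. We also show that the tilt is needed. For almost every molecule in a natural resolution-limited space, untilted data require $\omega(\sigma^6)$ images under every distribution of viewing directions.

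## I. Introduction

Single-particle cryo-EM reconstructs a molecule from noisy tomographic projections of randomly oriented copies. At high noise, the number of images required is governed by the first moment order that identifies the molecule [3]–[5]. Abbe, Bendory, Leeb, Pereira, Sharon and Singer [1] showed that, for cyclic shifts of a vector, this order is two or three according to the periods of the shift distribution. They presented the result as a step towards cryo-EM, where molecules usually have preferred orientations. This paper asks which orientation distributions make cryo-EM itself easier.

We start without projections. A compact Lie group $G$ acts orthogonally on a finite-dimensional space $V$, and we observe independent samples

$$Y_j=R_jx_{k_j}+\sigma\zeta_j,\qquad j=1,\dots,N. \tag{I.1}$$

The hidden label $k_j$ equals $k\in\{1,\dots,K\}$ with probability $w_k>0$. Given the label, $R_j$ has an arbitrary distribution $\rho_k$ on $G$. The noise $\zeta_j$ is standard Gaussian. Each signal $x_k$ is fixed by a proper closed subgroup $\Gamma_k$, which may be trivial. The number $K$ and the groups $\Gamma_k$ are known. The *model* $(x_k,w_k,\rho_k)_{k\le K}$ is unknown, and we call $(w_k,\rho_k)_{k\le K}$ its *pose law*.

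The group of *periods* of $\rho_k$ is

$$H_k=\{h\in G:\ Rh\sim\rho_k\text{ when }R\sim\rho_k\}.$$

Averaging $\rho_k$ over $\Gamma_k$ does not change the data, so we assume $\Gamma_k\subset H_k$.

**Definition I.1.** A pose law is *aperiodic* if $[H_k:\Gamma_k]\le2$ for every $k$, and no $\rho_j$ is a right translate of $\rho_k$ for $j\ne k$.

For one signal under cyclic shifts, this comprises the aperiodic distributions of [1] and the exceptional half-period case found there.

In cryo-EM the group is $SO(3)$, and the observations are

$$Y_j=\Pi\,g_{\alpha_j}R_jx_{k_j}+\sigma\zeta_j. \tag{I.2}$$

Here $\Pi$ is the tomographic projection, and $g_\alpha$ tilts the stage by a known angle $\alpha$. Each particle is imaged once. The ice has no preferred horizontal direction, so every $\rho_k$ is *in-plane uniform*: it is invariant under left multiplication by rotations about the vertical axis.

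**Main Result (informal).** *Suppose that the harmonic coefficients of the signals have full rank up to a sufficiently large bandwidth. Consider recovery up to that bandwidth in (I.1), or in (I.2) with enough distinct tilt angles. If the pose law is aperiodic, the sample complexity is $\omega(\sigma^4)$, and in cryo-EM a polynomial-time algorithm attains it. For every other pose law, $\omega(\sigma^6)$ samples are necessary. Without tilting, almost every resolution-limited molecule requires $\omega(\sigma^6)$ images under every pose law.*

For example, consider one asymmetric molecule on a tilted stage. A single preferred view with an axially symmetric spread belongs to the hard class. Every distribution on exactly two non-antipodal views belongs to the easy class.

The proof rests on two observations. First, the whitened second moment contains, in an unknown basis, the operators of multiplication by certain functions built from the pose law. Products of these operators give moments of the pose law of arbitrarily high order, and these fix the basis at low frequencies. Second, the operators couple every high-frequency function to lower frequencies with a strength bounded below. A maximum principle then carries the solution to all frequencies, with errors that add rather than multiply.

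Section II reviews earlier work. Section III proves the lower bounds, and Section IV proves the upper bounds for (I.1). Section V treats cryo-EM, and Section VI lists what remains open. The longer proofs are in the Appendix.

We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $A^+$ for the pseudoinverse. Haar measures have mass one. In Sections IV and V and their proofs, the constants $C,c>0$ and those in $O(\delta)$ depend only on $G$, the groups $\Gamma_k$, the true pose law and the two fixed parameters of Algorithm 1. They do not depend on the bandwidth, on $V$ or on the signals.

## II. Related work

### A. Orbit recovery without projections

For the Haar distribution, third moments determine signals with full-rank Fourier coefficients [6], [7]. Liu and Moitra [8] gave a quasi-polynomial smoothed analysis of frequency marching over $SO(3)$.

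For non-uniform distributions, the classification in [1] concerns cyclic groups. Recovery from two moments was later proved for generic distributions on dihedral groups [9]. The closest result is that of Bendory, Edidin, Katz, Kreymer and Sharon [10] for $SO(3)$. They recover one generic signal on three or four shells, when the distribution has invertible Fourier coefficients or is generic among in-plane uniform ones. We need more shells, which is unavoidable if every aperiodic law is to be covered (Section V-A). In return we obtain a necessary and sufficient condition and an error bound uniform in the bandwidth, and we allow mixtures, symmetries and projections.

### B. The method of moments in cryo-EM

Kam [2] showed that under uniform orientations the second moment leaves one unknown orthogonal matrix in each harmonic degree. Balanov et al. [11] proved generic recovery from three moments under a shell-separation condition. Two moments suffice for generic sums of point masses [14].

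Sharon et al. [12] studied unknown non-uniform distributions, and found by computation ranges of band limits in which two moments leave finitely many solutions. Kileel, Mickelin, Singer and Xu [13] proved generic uniqueness from two datasets, one of which has uniform orientations. We do not need a uniform dataset. Tilting is an established experimental technique, used for three-dimensional coverage when orientations are preferred [15], [16]. Here it changes the exponent of the sample complexity.

### C. Origins of the tools

Reshuffling, whitening and the sign-change counterexample are adapted from [1]. That a group action together with multiplication operators determines the underlying space is the principle of Mackey's imprimitivity theorem [18]. Multiplication matrices are standard in truncated moment problems [19]. Appendix C uses sum rules of a kind familiar from spectral theory [20]. Lemma V.2 builds on Kam's observation that any two frequencies lie in a common central slice; see also [17].

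## III. Information theoretic lower bound

### A. Notation and definitions

Fix an $\operatorname{Ad}$-invariant inner product on the Lie algebra of $G$, with orthonormal basis $(\xi_a)$. The Casimir operator $\Delta=-\sum_a\xi_a^2$ acts on every finite-dimensional representation. We call the eigenvalues of $\sqrt\Delta$ *frequencies*, and write $P_L$ for the projection onto frequencies at most $L$. Equivariant linear maps preserve frequencies.

The space of poses is $\Omega=\bigsqcup_k\Omega_k$, where $\Omega_k=G/\Gamma_k$ has base point $\omega_k$. Let $\nu$ be the invariant measure with $\nu(\Omega_k)=w_k$. Let $\mathcal F_L\subset L^2(\nu)$ be the finite-dimensional space of real functions with frequencies at most $L$, and let $J_L$ count the distinct frequencies in it. By the Peter–Weyl theorem, $\mathcal F=\bigcup_L\mathcal F_L$ is dense in $C(\Omega)$. Moreover,

$$\mathcal F_a\mathcal F_b\subset\mathcal F_{a+b}. \tag{III.1}$$

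Indeed, multiplication is equivariant, and the gradient $\nabla=(\xi_1,\xi_2,\dots)$ has norm at most $a+b$ on $\mathcal F_a\otimes\mathcal F_b$ by the Leibniz rule.

Put $X(g\omega_k)=gP_Lx_k$, and define the equivariant operator

$$A:\mathcal F_L\to V,\qquad AF=\int F\,X\,d\nu .$$

Its adjoint is $A^*v=\langle v,X(\cdot)\rangle$, and $\|A\|_F^2=\sum_kw_k\|P_Lx_k\|^2$.

**Definition III.1.** A model is *nondegenerate at bandwidth $L$* if $A$ is injective. We write $s$ for the smallest singular value of $A$.

For finite $G$ all frequencies vanish, and the bandwidth plays no role. For one asymmetric signal under cyclic shifts, nondegeneracy means that its discrete Fourier transform has no zeros.

The distance between two models is

$$\operatorname{dist}=\min\Big\{1,\ \min_\pi\max_k\Big(\min_{g\in G}\|P_L(gx'_{\pi(k)}-x_k)\|+|w'_{\pi(k)}-w_k|\Big)\Big\},$$

where $\pi$ ranges over permutations. The MSE of an estimator is its expected squared distance from the true model. As $\sigma\to\infty$, we say that $\omega(\sigma^{2q})$ samples are *necessary* at a model if there is a second model such that, when $N=O(\sigma^{2q})$, no estimator has vanishing MSE at both. The moments of a model are

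$$M^q=\sum_kw_k\int(gx_k)^{\otimes q}\,d\rho_k(g).$$

### B. Lower bound for periodic pose laws

**Theorem III.2.** *For every pose law there is $L_0$ with the following property. Let $L\ge L_0$, and consider a model with this pose law that is nondegenerate at bandwidth $L$.*

1. *Some model at positive distance has the same $M^1$, and $\omega(\sigma^4)$ samples are necessary.*
2. *If the pose law is not aperiodic, some model at positive distance has the same $M^1$ and $M^2$, and $\omega(\sigma^6)$ samples are necessary.*

*The bounds hold for (I.1), and for (I.2) with any tilt angles. Each distribution in the second model is either $\rho_k$ or the average of $\rho_k$ and Haar measure.*

*Proof.* Appendix A. ∎

## IV. Provable recovery from the first two moments

The main result for general groups is the converse of Theorem III.2(2), in a quantitative form.

**Theorem IV.1.** *For every aperiodic pose law there are $L_0$ and $C$ with the following property. Let $L\ge L_0$, and consider a model with this pose law that is nondegenerate at bandwidth $L$ and has $\|x_k\|\le1$. Suppose that $\widehat M^2$ is symmetric and*

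$$\|\widehat M^1-M^1\|+\|\widehat M^2-M^2\|_F\le\varepsilon .$$

1. *Any model with moments $\widehat M^1,\widehat M^2$ satisfies*
$$\operatorname{dist}\le C\,J_L\,\varepsilon/s^2. \tag{IV.1}$$
2. *The output of Algorithm 1, run with tolerance at most $\varepsilon$, satisfies (IV.1). Here $\widehat M^1,\widehat M^2$ need not be the moments of any model.*

The competing model in part 1 is not assumed to be aperiodic or nondegenerate. We develop the tools below and complete the proof in Appendix E.

### A. Reshuffled moments

Projecting by $P_L$ does not increase the errors, so we assume $V=P_LV$. Fix $B\ge1$, and let $a_1,\dots,a_p$ be an orthonormal basis of the real functions on $G$ with frequencies at most $B$. Put $a_0=1$, and form

$$m=\int gM^1\,dg,\qquad M_i=\int a_i(g)\,gM^2g^{-1}\,dg,\quad 0\le i\le p. \tag{IV.2}$$

These operations do not increase the errors either, since $\|a_i\|_{L^1}\le1$. Define $\Phi=(\varphi_1,\dots,\varphi_p):\Omega\to\mathbb R^p$ by

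$$\varphi_i(g\omega_k)=\int a_i(gr^{-1})\,d\rho_k(r). \tag{IV.3}$$

Left translation of the $a_i$ gives an orthogonal representation on $\mathbb R^p$, for which $\Phi$ is equivariant. In particular $\varphi_i\in\mathcal F_B$. Since $\sum_{i\ge1}a_i^2=p$, we also have $|\Phi|\le\sqrt p$.

Let $T_iF=P_L(\varphi_iF)$ on $\mathcal F_L$. The change of variables $h=gr$ gives

$$m=A1,\qquad M_0=AA^*,\qquad M_i=\int\varphi_iXX^T\,d\nu=AT_iA^*. \tag{IV.4}$$

Whitening by $M_0$ therefore reveals the function $1$ and the operators $T_i$, up to one equivariant isometry.

An equivariant map from $\Omega$ to an orthogonal representation is *admissible* if each fiber has at most two points and lies in a single $\Omega_k$. Such a map has constant rank on each orbit and finite fibers, so it is an immersion.

**Lemma IV.2.** *If the pose law is aperiodic, then $\Phi$ is admissible for all large $B$.*

*Proof.* Appendix B. ∎

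### B. Rigidity of the multiplication operators

In this subsection, $\Phi$ is any fixed admissible map into a representation with frequencies at most $B$. Constants may depend on $\Phi$ and the weights. The first statement controls high frequencies by low ones.

**Lemma IV.3 (maximum principle).** *For all large $d$, all $L\ge d$, and every equivariant operator $Z$ on $\mathcal F_L$,*

$$\|Z\|\le2\,\|Z|_{\mathcal F_d}\|+CJ_L\max_i\|T_iZ-ZT_i\|.$$

*Proof.* Appendix C. ∎

Now let $w'$ be another positive probability vector, with invariant measure $\nu'$. Let $\Phi'$ be any equivariant map into the same representation as $\Phi$. Write $\mathcal F'_L$ for $\mathcal F_L$ with the inner product of $L^2(\nu')$, and put $T'_iF=P_L(\varphi'_iF)$.

**Proposition IV.4.** *There are $L_0$ and $\delta_0>0$ with the following property. Let $L\ge L_0$ and $\delta\le\delta_0$. Let $U:\mathcal F_L\to\mathcal F'_L$ be an equivariant isometry with*

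$$\|U1-1\|\le\delta,\qquad\|T'_iU-UT_i\|\le\delta\quad(1\le i\le p).$$

*Then there is an equivariant bijection $\theta:\Omega\to\Omega$, mapping each $\Omega_j$ onto some $\Omega_{\pi(j)}$, such that*

$$|w'_j-w_{\pi(j)}|\le C\delta,\qquad\|\Phi'-\Phi\circ\theta\|_\infty\le C\delta,\qquad\|U-\Theta\|\le CJ_L\delta,$$

*where $\Theta F=F\circ\theta$.*

*Proof.* Appendix D. ∎

An equivariant bijection only relabels the signals and moves each within its orbit. Thus the isometry left by whitening is one of the unavoidable ambiguities.

### C. Moment inversion

The algorithm has two parameters, both independent of $L$. The first is any $B$ for which $\Phi$ is admissible. The second is any $L_1$ at least as large as the threshold in Proposition IV.4. In Theorem IV.1 we take $L_0\ge L_1$.

**Algorithm 1: Recovery from two moments**

*Input:* $\widehat M^1$, $\widehat M^2$ and a tolerance.

1. **Reshuffle.** Compute $\widehat m,\widehat M_0,\dots,\widehat M_p$ by (IV.2).
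2. **Whiten.** Let $\mathcal E$ be spanned by the top $\dim\mathcal F_L$ eigenvectors of $\widehat M_0$. Let $\widehat A:\mathcal E\to V$ be the square root of $\widehat M_0|_{\mathcal E}$. Put $\widehat e=\widehat A^+\widehat m$ and $\widehat T_i=\widehat A^+\widehat M_i\widehat A^{+*}$.
3. **Solve at low frequencies.** Compress all operators to frequencies at most $L_1$. Minimize, to within the tolerance,
$$\|U_11-\widehat e\|+\max_i\|\widehat T_iU_1-U_1T'_i\|$$
over positive weights $w'$, equivariant maps $\Phi'$ with $|\Phi'|\le\sqrt p$, and equivariant isometries $U_1:\mathcal F'_{L_1}\to P_{L_1}\mathcal E$.
4. **Extend.** With $w',\Phi',U_1$ fixed, minimize, to within the tolerance, the convex function
$$\|Z|_{\mathcal F'_{L_1}}-U_1\|+\max_i\|\widehat T_iZ-ZT'_i\|$$
over equivariant $Z:\mathcal F'_L\to\mathcal E$ with $\|Z\|\le2$.
5. **Output.** Write $\widehat AZF=\int F\widehat X\,d\nu'$, where the coordinates of $\widehat X$ lie in $\mathcal F_L$. Return $\widehat x_k=\widehat X(\omega_k)$ and $w'$.

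If a step is undefined, the output is arbitrary. This does not happen when $\varepsilon\le cs^2$.

Only Step 3 is non-convex, and its size does not depend on $L$, $V$ or $N$. Multiplication by $\sqrt{w'_k}$ on $\Omega_k$ identifies all the spaces $\mathcal F'_{L_1}$ with a fixed one. The objective is then Lipschitz in $(\sqrt{w'},\Phi',U_1)$, on a bounded set of fixed dimension. A net search solves it in time polynomial in the inverse tolerance. Step 4 is a semidefinite program. For $SO(3)$, Step 1 is an exact quadrature with polynomially many nodes. For each fixed pose law, the algorithm therefore runs in polynomial time in real arithmetic.

### D. Estimation at high noise

**Corollary IV.5.** *In (I.1), fix a pose law, a sufficiently large $L$, and a model that is nondegenerate at bandwidth $L$. The sample complexity is $\omega(\sigma^4)$ if the pose law is aperiodic, and $\omega(\sigma^6)$ otherwise.*

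*Proof.* The lower bounds are Theorem III.2. The debiased empirical moment of order $q$ has mean square error $O(\sigma^{2q}/N)$. In the aperiodic case, choose a model whose first two moments fit the empirical ones to within $N^{-1/2}$ of the best possible fit, and apply Theorem IV.1(1). This estimator uses no knowledge of the pose law.

In the remaining case, fit three moments. Take for $\varphi_i$ an orthonormal basis of $\mathcal F_B$, with $B$ large enough that $\Phi$ is injective, and hence admissible. Put $v_i=A^{+*}\varphi_i$, so that $\varphi_i=\langle v_i,X\rangle$. Then $AT_iA^*$ is the contraction of $\int gM^3\,dg$ with $v_i$. The same holds for a competing model, with $\varphi'_i=\langle v_i,X'\rangle$. Thus (IV.4) holds again, and the proof of Theorem IV.1(1) applies. ∎

## V. Cryo-EM with a tilted specimen

### A. Sample complexity

We represent a molecule by its Hartley transform, the real part of its Fourier transform minus the imaginary part. With $S$ radial coordinates, this is a function $x:S^2\to\mathbb R^S$. Let $V$ be any rotation-invariant space of such functions with harmonic degrees at most $\Lambda$.

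By the slice theorem, $\Pi x$ is the restriction of $x$ to the equator. Images lie in a space of dimension $S(2\Lambda+1)$. Molecules and images carry the $L^2$ norms for the uniform probability measures on the sphere and the circle. We scale the molecules so that $\|\Pi gx_k\|\le1$ for all $g$. Averaging over $g$ then gives $\|x_k\|\le1$.

In this section, bandwidth $L$ means harmonic degree at most $L$, so $J_L\le L+1$. Nondegeneracy has a simple form. For each $\ell\le L$, place the $S\times(2\ell+1)$ coefficient matrices of $x_1,\dots,x_K$ side by side. The rank must equal the sum over $k$ of the number of independent $\Gamma_k$-invariant harmonics of degree $\ell$. If $V$ contains all functions of degree at most $\Lambda$ and $S\ge K(2L+1)$, this holds for almost all molecules with the prescribed symmetries. Degrees above $L$ are unrestricted.

Let $D=2\Lambda$. If the $\rho_k$ are known to have band-limited densities, we may instead let $D$ be their band limit. Fix **any** $D+1$ distinct tilt angles in $(0,\pi/2)$, and record $N/(D+1)$ particles at each.

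**Theorem V.1.** *For every in-plane uniform pose law there is $L_0$ with the following property. Let $L_0\le L\le\Lambda$, and let the model be nondegenerate at bandwidth $L$.*

1. *If the pose law is aperiodic, the first two moments of the images determine the weights and the molecules through degree $L$. For $\sigma\ge1$, a polynomial-time estimator satisfies*
$$\operatorname{MSE}\le C\kappa\,\frac{(LS\Lambda)^2}{s^4}\,\frac{\sigma^4}{N}, \tag{V.1}$$
*where $\kappa$ depends only on $D$ and the tilt angles. The sample complexity is $\omega(\sigma^4)$.*
2. *Otherwise, two moments do not determine the molecules, and $\omega(\sigma^6)$ images are necessary for every choice of tilt angles.*

Our distance allows only proper rotations, so part 1 also recovers the handedness of each molecule.

For a fixed band-limited pose law, neither $\kappa$ nor the number of tilts grows with the resolution. If the free coefficients are independent standard Gaussians before scaling and $S\ge2K(2L+1)$, standard singular value bounds [22] give $s\ge c\Lambda^{-5/2}$ with high probability. In that case $\sigma^4\operatorname{poly}(S,\Lambda)$ images suffice for any fixed accuracy.

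The linear growth of $S$ with $L$ cannot be avoided. For one asymmetric molecule with $\Lambda=L$ and a density of degree $D$, the moments $M^1,M^2$ lie in a space of dimension $O(D^2LS^2)$, while the molecule has $S(L+1)^2$ coefficients.

The next lemma removes the projection. Let $\mathcal K_q\subset V^{\otimes q}$ consist of the tensors that are fixed by rotations about the vertical axis and have harmonic degree at most $D$ under the diagonal action. By the choice of $D$, we have $M^q\in\mathcal K_q$ for $q=1,2$.

**Lemma V.2.** *There is $\kappa_0$, depending only on $D$ and the tilt angles, such that for $q=1,2$ and $M\in\mathcal K_q$,*

$$\|M\|_F^2\le\frac{\kappa_0}{D+1}\sum_\alpha\|\Pi^{\otimes q}g_\alpha M\|_F^2 .$$

*Proof.* Appendix F. ∎

*Proof of Theorem V.1.* At tilt $\alpha$, the clean images have moments $\Pi^{\otimes q}g_\alpha M^q$. The sample means of $Y$ and $YY^T-\sigma^2I$ estimate them with mean square error at most $C(D+1)S^2\Lambda^2\sigma^4/N$. By Lemma V.2, linear least squares over $\mathcal K_q$ estimates $M^q$ with at most $\kappa_0$ times this error. Apply Theorem IV.1, with tolerance $N^{-1/2}$ and with $\varepsilon$ equal to the moment error plus $N^{-1/2}$. This gives (V.1) with $\kappa=(D+1)\kappa_0$. Exact moments give uniqueness in the same way.

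The lower bounds follow from Theorem III.2, whose competing distributions remain in-plane uniform and keep their band limit. ∎

### B. The tilt is necessary

For images of side $n$, both the untilted second moment and the volume have order $n^3$ parameters, as noted in [12]. When radial and angular resolution are limited together, the leading constants differ by a factor of two. We show this in the space

$$V_n=\{e^{-|\xi|^2/2}f(\xi):\ f\text{ is a real polynomial on }\mathbb R^3,\ \deg f\le n\}.$$

This is the span of the Hermite functions of order at most $n$, whose members are localized in both space and frequency. Degree $\ell$ occurs in $V_n$ with multiplicity $S_\ell=\lfloor(n-\ell)/2\rfloor+1$. We take $K=1$ and $\Gamma_1$ trivial, and ask for the whole molecule.

**Theorem V.3.**

1. *Let $n\ge3$, and let $\rho$ be any in-plane uniform distribution. For almost every $x\in V_n$, untilted data require $\omega(\sigma^6)$ images. This holds even if $\rho$ is known and $x$ is sought only up to rotation and reflection.*
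2. *Let $\rho^\circ$ be a strictly positive, aperiodic, in-plane uniform density of degree $b$, and let $n$ be sufficiently large. Let $\rho$ be almost any small in-plane uniform perturbation of $\rho^\circ$ in degrees $b+1,\dots,n$. With $2n+1$ distinct tilt angles, almost every $x\in V_n$ is determined by two moments and has sample complexity $\omega(\sigma^4)$.*

*Proof.* Appendix G. ∎

Thus, for the same molecule and the same specimen, tilting the stage lowers the exponent to four from at least six.

## VI. Discussion

The dichotomy of [1] holds for every compact Lie group, for mixtures and symmetric signals, and for tomographic data from a tilted stage. In a mixture, it helps for different conformations to prefer different orientations. If two of them have congruent distributions, the second moment cannot separate them.

The results have several limits. The threshold $L_0$ and the constant $C$ are not explicit, and the exponent in the running time depends on the pose law. For distributions without a band limit, $\kappa$ can grow rapidly with $\Lambda$ when the tilt range is small. We have ignored in-plane shifts and the contrast transfer function. For periodic pose laws, we prove the matching $\omega(\sigma^6)$ upper bound only without projections; see [11] for uniform cryo-EM. It remains open whether the classification holds with a single nonzero tilt.

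## Appendix

### A. Proof of Theorem III.2

Write $\bar x=\int gx\,dg$. Nondegeneracy implies that every $F\in\mathcal F_L$ has the form $\langle v,X\rangle$. It also implies that the vectors $\bar x_k=A1_{\Omega_k}/w_k$ are linearly independent.

*Matching one moment.* Replace $\rho_1$ by its average with Haar measure, and replace $x_1$ by $2x_1-\bar x_1$. This preserves $M^1$. For large $L$, some function in $\mathcal F_L$ is nonconstant on $\Omega_1$, so $P_Lx_1\ne\bar x_1$. The replacement then increases $\sum_k\|P_Lx_k\|^2$, and the distance is positive.

*Matching two moments when $[H_k:\Gamma_k]\ge3$.* Let $P$ denote averaging over $H_k$, and replace $x_k$ by the $\Gamma_k$-invariant vector $x'_k=2Px_k-x_k$. For uniform $h\in H_k$,

$$\mathbb E[hx]=Px,\qquad\mathbb E(hx)^{\otimes2}=(Px)^{\otimes2}+\mathbb E\big(h(x-Px)\big)^{\otimes2}. \tag{A.1}$$

Both expressions agree at $x_k$ and $x'_k$. Since $Rh\sim\rho_k$, the moments $M^1,M^2$ are preserved.

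The law of $h\omega_k$ gives mass at most $1/3$ to $\omega_k$. By approximating a narrow bump plus a small constant, we find $F\in\mathcal F$ with

$$F>0,\qquad2\,\mathbb EF(h\omega_k)-F(\omega_k)<0.$$

Choose $L_0$ so that $F\in\mathcal F_{L_0}$, and write $F=\langle v,X\rangle$. Then $\langle v,P_Lx'_k\rangle<0$, whereas $\langle v,\cdot\rangle$ is positive on every orbit $GP_Lx_j$. The distance is therefore positive.

*Matching two moments when $\rho_j$ is a translate of $\rho_k$.* Suppose $Rg\sim\rho_j$ when $R\sim\rho_k$, and put $y=gx_j$. Both $x_k$ and $y$ are observed under $\rho_k$, and $g\Gamma_jg^{-1}\subset H_k$. Put

$$u=Px_k,\qquad v=Py,\qquad t=\frac{w_k}{w_j+w_k},\qquad z=tu+(1-t)v.$$

Choose $t'\ne t$ close to $t$, and let $\beta^2=t(1-t)/(t'(1-t'))$ with $\beta>0$. Divide the weight $w_j+w_k$ in proportions $t'$ and $1-t'$ between

$$x'_k=z+(1-t')\beta(u-v)+\sqrt{t/t'}\,(x_k-u),$$

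$$gx'_j=z-t'\beta(u-v)+\sqrt{(1-t)/(1-t')}\,(y-v).$$

These signals have the required symmetries, and (A.1) shows that both moments are preserved. Moreover $\bar x'_k=\bar x_k+\gamma(\bar x_k-\bar x_j)$, where $\gamma=(1-t')\beta-(1-t)$ is small and nonzero. By linear independence, $\bar x'_k$ differs from every $\bar x_i$, so the distance is positive.

*From moments to samples.* We recall the argument of [1], [3], [4]. Let $u,u'$ be bounded random vectors whose moments agree below order $q\ge2$. Subtract their common mean. The density of $u+\sigma\zeta$ relative to that of $\sigma\zeta$ is

$$f(y)=\mathbb E\exp\big(\langle y,u\rangle/\sigma^2-|u|^2/2\sigma^2\big)\ge\exp\big(-\mathbb E|u|^2/2\sigma^2\big),$$

by Jensen's inequality. The Gaussian integral of $ff'$ is $\mathbb E\exp(\langle u,u'\rangle/\sigma^2)$, with $u,u'$ independent. Hence, for $\sigma\ge1$,

$$\chi^2\le e^{\mathbb E|u|^2/2\sigma^2}\sum_{r\ge q}\frac{\|\mathbb Eu^{\otimes r}-\mathbb Eu'^{\otimes r}\|_F^2}{r!\,\sigma^{2r}}=O(\sigma^{-2q}).$$

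This applies to (I.1), and to (I.2) uniformly in the tilt. If $N=O(\sigma^{2q})$, the $\chi^2$ divergence of the full samples is bounded. By Cauchy–Schwarz, an event whose probability tends to zero under the first model does so under the second. Apply this to the event that the estimate is closer to the second model than to the first. ∎

### B. Proof of Lemma IV.2

For each $j,k$, consider the closed set $E^{jk}_B=\{g:\Phi(g\omega_k)=\Phi(\omega_j)\}$. These sets decrease with $B$. By (IV.3) and the Peter–Weyl theorem, their intersection consists of the $g$ for which $Rg^{-1}\sim\rho_j$ when $R\sim\rho_k$.

For $j\ne k$ the intersection is empty, so $E^{jk}_B$ is empty for large $B$ by compactness. For $j=k$ the sets are closed subgroups with intersection $H_k$. A decreasing chain of compact Lie groups stabilizes, since each strict inclusion lowers the dimension or, at equal dimension, the number of components. Hence $E^{kk}_B=H_k$ for large $B$, and the fibers in $\Omega_k$ have $[H_k:\Gamma_k]\le2$ points. ∎

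### C. Proof of Lemma IV.3

We first show that every eigenfunction $F$ of sufficiently large frequency $\lambda$ satisfies

$$\sum_i\|P_{<\lambda}(\varphi_iF)\|^2\ge c\|F\|^2, \tag{C.1}$$

where $P_{<\lambda}$ projects onto frequencies below $\lambda$.

Let $\|F\|=1$. Let $\mu$ be the sum over $i$ of the spectral measures of $\Delta-\lambda^2$ at the vectors $\varphi_iF$. By (III.1) and the self-adjointness of multiplication, $\varphi_iF$ has frequencies in $[\lambda-B,\lambda+B]$. Thus $\mu$ is supported in $|t|\le3B\lambda$ when $\lambda\ge B$.

Integration by parts gives

$$\int|\nabla(\varphi F)|^2d\nu=\int|\nabla\varphi|^2F^2\,d\nu+\lambda^2\int\varphi^2F^2\,d\nu.$$

Therefore

$$\int t\,d\mu=\sum_i\int|\nabla\varphi_i|^2F^2\,d\nu\le C. \tag{C.2}$$

Since $\Phi$ is an immersion, $\nabla F$ lies at each point in the span of the $\nabla\varphi_i$. The singular values of the matrix $(\nabla\varphi_i)_i$ are constant along each orbit. Hence $\sum_i(\nabla\varphi_i\cdot\nabla F)^2\ge c|\nabla F|^2$ everywhere, and

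$$\int t^2d\mu=\sum_i\|F\Delta\varphi_i-2\nabla\varphi_i\cdot\nabla F\|^2\ge c\lambda^2-C. \tag{C.3}$$

For large $\lambda$, (C.3) and the bound on the support give $\int|t|\,d\mu\ge c\lambda$. By (C.2), also $\int_{t<0}|t|\,d\mu\ge c\lambda$. Using the support once more gives $\mu\{t<0\}\ge c$, which is (C.1). The inequality extends to complex $F$ by separating real and imaginary parts.

Choose $d$ so that (C.1) holds for $\lambda>d$. Complexify, and suppose first that $Z$ is Hermitian. Put $\eta=\max_i\|[T_i,Z]\|$. The operator $Z$ preserves each frequency. Let $F$ be a unit vector of frequency $\lambda\in(d,L]$ with $ZF=zF$. By (C.1), some $F_i=P_{<\lambda}T_iF$ has norm at least $c$. We have

$$(z-Z)F_i=P_{<\lambda}[T_i,Z]F,$$

and therefore

$$|z|\le\|ZP_{<\lambda}\|+C\eta .$$

Induction over the frequencies gives $\|Z\|\le\|Z|_{\mathcal F_d}\|+CJ_L\eta$. For general $Z$, apply this bound to $(Z+Z^*)/2$ and $(Z-Z^*)/(2\sqrt{-1})$. Their commutators with $T_i$ have norm at most $\eta$, because $T_i$ is self-adjoint. ∎

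### D. Proof of Proposition IV.4

**Step 0: A finite list of polynomial identities.** Let $\tau$ exchange the points of each two-point fiber of $\Phi$ and fix all other points. It is an equivariant involution that preserves each $\Omega_k$. Split $\mathcal F=\mathcal F^+\oplus\mathcal F^-$ into even and odd functions under $\tau$.

Every element of $\mathcal F^+$ is a polynomial in $\Phi$. Indeed, polynomials in $\Phi$ are dense in the even continuous functions by the Stone–Weierstrass theorem. Those of bounded degree form a finite-dimensional invariant space, so $P_d$ maps polynomials in $\Phi$ to polynomials in $\Phi$. Their images are dense in the finite-dimensional space $\mathcal F_d^+$, and therefore fill it.

Next, there are finitely many polynomials $q_r$ vanishing on $\Phi(\Omega)$ such that, on any fixed ball,

$$\operatorname{dist}(t,\Phi(\Omega))\le C\max_r|q_r(t)|, \tag{D.1}$$

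where the distance is Euclidean. To see this, note that each orbit $\Phi(\Omega_k)$ is a real algebraic set, because invariant polynomials separate the orbits of a compact group. A real algebraic set of dimension $e$ in $\mathbb R^p$ has a point at which $p-e$ members of its ideal have independent gradients [21, Section 3.3]. By homogeneity, every point of the orbit has this property. The implicit function theorem and compactness give (D.1) for one orbit, with generators of its ideal. The orbits are disjoint, so products of one generator from each orbit give (D.1) for their union.

Choose $d\ge B$ so that Lemma IV.3 applies and the evaluation map $\operatorname{ev}:\Omega\to\mathcal F_d^*$ is injective. This is possible by the descending chain argument of Appendix B. The map $\operatorname{ev}$ is then an equivariant embedding. Let $\Psi$ be a column vector whose entries form an orthonormal basis of $\mathcal F_d^-$. Fix the following polynomials:

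- the $q_r$ of (D.1);
- polynomials representing a basis of $\mathcal F_d^+$;
- polynomials $e_k$ with $e_k(\Phi)=1_{\Omega_k}$;
- a matrix $Q$ of polynomials with $Q(\Phi)=|\Psi|^2I-\Psi\Psi^T$, whose entries are even functions.

Let $h$ bound their degrees, and put $L_0=d+hB$. From now on, $\delta$ is smaller than a constant independent of $L$.

**Step 1: Transfer of the identities.** We have $\|T'_i\|\le\|T_i\|+\delta\le C$. The function $|\Phi'|$ is constant on $\Omega_j$, and $T'_i1_{\Omega_j}=\varphi'_i1_{\Omega_j}$. Hence $|\Phi'|\le C$.

By (III.1), no truncation occurs when at most $h$ of the operators $T_i$, or of the $T'_i$, are applied to $\mathcal F_d$. Since $U$ preserves $\mathcal F_d$, telescoping gives, for each listed polynomial $q$ and each $F\in\mathcal F_d$ with $\|F\|\le1$,

$$U(q(\Phi)F)=q(\Phi')\,UF+O(\delta),\qquad U(q(\Phi))=q(\Phi')+O(\delta). \tag{D.2}$$

For the moment these errors are measured in $L^2(\nu')$.

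Put $u_k=U1_{\Omega_k}$. The functions $u_k/\sqrt{w_k}$ form an orthonormal basis of the invariant functions in $L^2(\nu')$. By (D.2), $u_k$ is within $O(\delta)$ of the bounded function $e_k(\Phi')$. Therefore

$$1=\sum_k\frac{\langle1_{\Omega_j},u_k\rangle^2}{w'_jw_k}\le C(w'_j+\delta^2),$$

and so $w'_j\ge c$. The $L^2(\nu')$ norm and the uniform norm are thus equivalent on $\mathcal F_{L_0}$, with constants independent of $w'$. Consequently (D.2) holds pointwise.

**Step 2: Even functions.** Fix $\omega'\in\Omega_j$. By (D.2), $q_r(\Phi'(\omega'))=O(\delta)$ for every $r$. By (D.1), there is $\omega\in\Omega$ with

$$\Phi'(\omega')=\Phi(\omega)+O(\delta).$$

Applying (D.2) to the basis of $\mathcal F_d^+$ gives

$$|(UF)(\omega')-F(\omega)|\le C\delta\|F\| \tag{D.3}$$

for all $F\in\mathcal F_d^+$.

In particular, $u_k(\omega')=1_{\Omega_k}(\omega)+O(\delta)$. Each $u_k$ is constant on $\Omega_j$, so the orbit containing $\omega$ depends only on $j$. Call it $\Omega_{\pi(j)}$. Since $\|u_k\|^2=w_k$, the map $\pi$ is onto. It is therefore a permutation, and $w'_j=w_{\pi(j)}+O(\delta)$.

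**Step 3: Odd functions.** Put $\Psi'=U\Psi$, entry by entry, and let $k=\pi(j)$. Both $\Psi$ and $\Psi'$ are equivariant maps into an orthogonal representation, so their lengths are constant on each orbit. Equation (D.2) with $q=e_k$ gives

$$U(1_{\Omega_k}\Psi)=1_{\Omega_j}\Psi'+O(\delta).$$

Comparing norms, we obtain

$$|\Psi'(\omega')|=|\Psi(\omega)|+O(\delta). \tag{D.4}$$

The identity $Q(\Phi)\Psi=0$ and (D.2) give $Q(\Phi(\omega))\Psi'(\omega')=O(\delta)$. If $\Psi(\omega)\ne0$, then $Q(\Phi(\omega))$ is $|\Psi(\omega)|^2$ times the projection onto $\Psi(\omega)^\perp$, and $|\Psi(\omega)|$ is one of at most $K$ positive constants. Together with (D.4), this yields

$$\Psi'(\omega')=\pm\Psi(\omega)+O(\delta).$$

If $\Psi(\omega)=0$, the same conclusion follows from (D.4) alone. When the sign is negative, replace $\omega$ by $\tau\omega$, which does not affect even functions. Now (D.3) holds for all $F\in\mathcal F_d$.

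**Step 4: The map $\theta$.** The map $\omega'\mapsto\operatorname{ev}(\omega')\circ U$ is equivariant. By (D.3), its values are within $O(\delta)$ of the compact submanifold $\operatorname{ev}(\Omega)$. Nearest-point projection onto this submanifold is uniquely defined in a neighborhood of it, and is equivariant. Composing the two maps gives an equivariant $\theta:\Omega\to\Omega$ with

$$\|UF-F\circ\theta\|_\infty\le C\delta\|F\|,\qquad F\in\mathcal F_d. \tag{D.5}$$

It maps $\Omega_j$ onto $\Omega_{\pi(j)}$, so some power of $\theta$ maps each orbit to itself. An equivariant self-map of $G/\Gamma_k$ is bijective, because a conjugate of $\Gamma_k$ contained in $\Gamma_k$ has the same dimension and number of components. Thus $\theta$ is bijective. Also $\varphi'_i=T'_i1=U\varphi_i+O(\delta)$, so (D.5) gives $\|\Phi'-\Phi\circ\theta\|_\infty\le C\delta$.

**Step 5: All frequencies.** The operator $\Theta:\mathcal F_L\to\mathcal F'_L$ and its inverse have norm $1+O(\delta)$, by the estimate on the weights. The operator $\Theta^{-1}T'_i\Theta$ is the compression of multiplication by $\varphi'_i\circ\theta^{-1}$. Hence, uniformly in $L$,

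$$\|\Theta^{-1}T'_i\Theta-T_i\|\le C\delta. \tag{D.6}$$

It follows that $Z=\Theta^{-1}U-I$ satisfies $\|[T_i,Z]\|\le C\delta$. By (D.5), also $\|Z|_{\mathcal F_d}\|\le C\delta$. Lemma IV.3 gives $\|Z\|\le CJ_L\delta$. ∎

### E. Proof of Theorem IV.1

Choose $B$ by Lemma IV.2, and put $\delta=\varepsilon/s^2$. Since $s\le\|A\|_F\le1$, we have $\varepsilon\le\varepsilon/s\le\delta$. The distance never exceeds one, so we may assume that $\delta$ is smaller than a suitable constant.

*Whitening.* Let $\mathcal E$ be an orthogonal representation of the same dimension as $\mathcal F_L$. Let $\widehat A:\mathcal E\to V$ be any equivariant map with $\|\widehat A\widehat A^*-M_0\|_F\le2\varepsilon$. Define $\widehat e$ and $\widehat T_i$ as in Step 2 of Algorithm 1. We claim that $\|\widehat A\|_F\le C$, and that some equivariant isometry $U_*:\mathcal F_L\to\mathcal E$ satisfies

$$\|U_*1-\widehat e\|+\max_i\|\widehat T_iU_*-U_*T_i\|+\|\widehat AU_*-A\|_F\le C\delta. \tag{E.1}$$

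By Weyl's inequality, $\widehat A$ is injective and $\|\widehat A^+\|\le2/s$. Put $U_0=\widehat A^+A$. Equation (IV.4) gives

$$U_0U_0^*=I+O(\delta),\qquad U_0T_iU_0^*=\widehat T_i+O(\delta),\qquad U_01=\widehat e+O(\delta).$$

The polar factor $U_*$ of $U_0$ is equivariant and lies within $O(\delta)$ of $U_0$. With $\widehat P=\widehat A\widehat A^+$, we have $\widehat AU_0=\widehat PA$, so $\|\widehat A\|_F\le\|U_0^{-1}\|\le C$. Finally,

$$A-\widehat AU_0=(I-\widehat P)(M_0-\widehat A\widehat A^*)A^{+*}$$

has Frobenius norm at most $2\varepsilon/s$. This proves (E.1).

*Part 1.* Take $\mathcal E=\mathcal F'_L$, and let $\widehat A=A'$ be the operator of the competing model. By (IV.4) for that model, $\widehat e=1$ and $\widehat T_i=T'_i$. Proposition IV.4 applies to $U_*$, and gives $\theta$ with

$$|w'_j-w_{\pi(j)}|\le C\delta,\qquad\|A'\Theta-A\|_F\le CJ_L\delta. \tag{E.2}$$

The Frobenius norm of an integral operator is the $L^2$ norm of its kernel. Writing $j=\pi^{-1}(k)$, we get

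$$\|A'\Theta-A\|_F^2=\sum_kw_k\Big\|\frac{w'_j}{w_k}X'(\theta^{-1}\omega_k)-P_Lx_k\Big\|^2 .$$

The vector $X'(\theta^{-1}\omega_k)$ lies in the orbit of $P_Lx'_j$. Thus (E.2) implies (IV.1).

*Part 2.* The matrix $\widehat M_0$ commutes with $G$ and is within $\varepsilon$ of $AA^*$. Its top $\dim\mathcal F_L$ eigenvalues are at least $s^2-\varepsilon$, and the others are at most $\varepsilon$ in absolute value. Hence $\mathcal E$ is invariant, and $\widehat A\widehat A^*$ is the best approximation to $\widehat M_0$ of that rank. It follows that $\|\widehat A\widehat A^*-M_0\|_F\le2\varepsilon$, so (E.1) holds.

In Step 3, the true weights, the map $\Phi$ and the restriction of $U_*$ have objective value $O(\delta)$. The computed point therefore has value $O(\delta)$ as well. Apply Proposition IV.4 at the fixed bandwidth $L_1$ to $U_1^{-1}U_*|_{\mathcal F_{L_1}}$. It gives $\theta$ with

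$$|w'_j-w_{\pi(j)}|+\|\Phi'-\Phi\circ\theta\|_\infty+\big\|U_*\Theta^{-1}|_{\mathcal F'_{L_1}}-U_1\big\|\le C\delta .$$

The first two bounds imply (D.6) at bandwidth $L$. Thus $U_*\Theta^{-1}$ is feasible in Step 4 and has value $O(\delta)$, and so the computed $Z$ has value $O(\delta)$.

The equivariant operator $W=U_*^{-1}Z\Theta-I$ then satisfies $\|W|_{\mathcal F_d}\|\le C\delta$ and $\|[T_i,W]\|\le C\delta$. Lemma IV.3 gives $\|W\|\le CJ_L\delta$. Therefore

$$\|\widehat AZ\Theta-A\|_F\le\|\widehat A\|_F\|W\|+\|\widehat AU_*-A\|_F\le CJ_L\delta .$$

This is (E.2) with $A'=\widehat AZ$, and (IV.1) follows as before. ∎

### F. Proof of Lemma V.2

The tensor $M$ is fixed by rotations about $e_3$. Hence $\Pi^{\otimes q}gM$ depends only on $z=ge_3$, and we denote it by $f(z)$. Its coordinates are spherical polynomials of degree at most $D$. Rotating $z$ about $e_3$ rotates the images in their plane, so $\|f(z)\|_F$ depends only on the colatitude of $z$.

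The $r$th azimuthal Fourier coefficient of a spherical polynomial of degree at most $D$ is $\sin^{|r|}\alpha$ times a polynomial in $\cos\alpha$ of degree at most $D-|r|$. A spherical polynomial that vanishes on our $D+1$ circles of latitude is therefore zero. Equivalence of norms on this space of scalar polynomials, applied to each coordinate of $f$, gives

$$\int\|\Pi^{\otimes q}gM\|_F^2\,dg\le\frac{\kappa_1}{D+1}\sum_\alpha\|\Pi^{\otimes q}g_\alpha M\|_F^2,$$

where $\kappa_1$ depends only on $D$ and the angles.

For $q=1$, the left side equals $\|M\|^2$. For $q=2$, regard $M$ as a matrix-valued function on $S^2\times S^2$. The left side integrates $\|M(u,u')\|_F^2$ against the rotation-invariant law under which the angle $\gamma$ between $u$ and $u'$ has density $1/\pi$. Under the product measure, this angle has density $\tfrac12\sin\gamma\le\tfrac12$. Thus $\|M\|_F^2$ is at most $\pi/2$ times the left side. ∎

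### G. Proof of Theorem V.3

*Part 1.* An image of an element of $V_n$ has $S_r$ radial coefficients at angular frequency $r$. Without tilt, the law of the images is invariant under rotations of the plane. Its first moment therefore has $S_0$ real parameters. Its second moment consists of one Hermitian $S_r\times S_r$ matrix for each $0\le r\le n$.

For fixed $\rho$, the two moments thus define a polynomial map from $V_n$ to a space of dimension at most $S_0+\sum_rS_r^2$. Since $\dim V_n=\sum_{j=0}^n(j+1)(j+2)/2$ and $S_{n-j}\le j/2+1$,

$$\dim V_n-S_0-\sum_{r=0}^nS_r^2\ \ge\ \sum_{j=0}^n\frac{j(j+2)}4-\frac n2-1\ \ge\ 4\qquad(n\ge3).$$

The differential of the map has its maximal rank on an open set of full measure. By the constant rank theorem, the fiber through each point of this set contains a manifold of dimension at least four. An $O(3)$ orbit has dimension at most three, so the fiber contains an inequivalent molecule. The last part of Appendix A gives the lower bound.

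*Part 2.* Put $L=\lfloor n/5\rfloor$. Then $S_\ell\ge2\ell+1$ for $\ell\le L$, so almost every $x$ is nondegenerate at bandwidth $L$. Form $\Phi$ from the harmonics of degree at most $b$. This map is admissible for $\rho^\circ$ and is unchanged by the perturbation. The proof of Theorem IV.1(1) uses the pose law only through $\Phi$, so it applies for all large $n$.

Let $(x',\rho')$ be an in-plane uniform model with the same image moments. By Lemma V.2, it has the same $M^1$ and $M^2$. After rotating $x'$ and translating $\rho'$ accordingly, we may assume that $x'=x$ in degrees at most $L$. We obtain the remaining degrees by a frequency marching argument like that of [10].

Let $\mathcal H_\ell$ be the space of harmonics of degree $\ell$, and regard the rows of the coefficient matrix $X_\ell$ of $x$ as elements of $\mathcal H_\ell$. By in-plane uniformity, $\mathbb ER$ acts on $\mathcal H_j$ as $v\mapsto\langle v,\beta_j\rangle Y_{j0}$. Here $Y_{j0}$ is the zonal harmonic, and $\beta_j\in\mathcal H_j$ encodes the degree-$j$ part of $\rho$.

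Write $u\cdot v$ for the projection of $u\otimes v\in\mathcal H_j\otimes\mathcal H_r$ onto $\mathcal H_{j+r}$. The invariant trilinear form on $\mathcal H_j\times\mathcal H_r\times\mathcal H_{j+r}$ is unique up to scale. For $r\le L$, the rows of $X_r$ span $\mathcal H_r$. Hence, for every $v\in\mathcal H_r$, the two models agree on the numbers

$$\langle y,\ \beta_{\ell-r}\cdot v\rangle\qquad\text{and}\qquad\langle\beta_\ell,\ u_{\ell-r}\cdot v\rangle, \tag{G.1}$$

where $y$ is any given row of $X_\ell$ and $u_j$ is the first row of $X_j$. Taking $r=0$ in the first expression shows that $\beta'_j=\beta_j$ for $j\le L$.

We claim that for almost all $x$ and $\rho$, and all $L<\ell\le n$,

$$\sum_{r=1}^{L-b}\beta_{\ell-r}\cdot\mathcal H_r=\sum_{r=1}^{L-b}u_{\ell-r}\cdot\mathcal H_r=\mathcal H_\ell. \tag{G.2}$$

The indices $\ell-r$ exceed $b$, so the vectors involved are free parameters. It suffices to exhibit one complex choice, since a maximal minor is then a nonzero polynomial. Over $\mathbb C$, the space $\mathcal H_j$ consists of the binary forms of degree $2j$, and the product above is multiplication of forms, up to scale. A monomial of degree $2(\ell-r)$ times $\mathcal H_r$ spans a block of $2r+1$ consecutive monomials, at any position we choose. The total length of the blocks is at least $(L-b)^2$, which exceeds $2n+1$ for large $n$. They can therefore cover $\mathcal H_\ell$, which proves (G.2).

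Suppose that the two models agree below degree $\ell$. By (G.1) and (G.2), they have the same $X_\ell$ and $\beta_\ell$. By induction, $x'=x$.

Finally, the molecules in a fixed ball, together with the in-plane uniform distributions in the weak topology, form a compact set on which the moments are continuous. Uniqueness implies that least-squares moment fitting over this set is consistent when the moment errors tend to zero, as they do for $N=\omega(\sigma^4)$. The matching lower bound is given by the first construction in Appendix A. ∎
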